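\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Density bounds and regularization effect in $\L^1$]
{Density bounds for Markov semi-groups, and a short proof of the
regularization effect in $\L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Talagrand's conjecture, diffusion semi-group, $M/M/\infty$ queue,
Laguerre semi-group, log-Hessian}

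\begin{abstract}
Gozlan, Li, Madiman, Roberto and Samson proved that Talagrand's improvement of
Markov's inequality holds for a class of diffusion semi-groups on the line.
Their argument goes through an exact formula for the log-Hessian of the
semi-group and a deviation bound for log-semi-convex functions. We show that
neither is needed. Reversibility reduces the theorem to a bound on the
transition density, which follows from a linear differential equation once the
noise is frozen in all directions but one. The only assumption left on the
potential $h$ is $0<c\leq h''\leq C$. We also give short proofs of their
regularization theorems for the $M/M/\infty$ queue and the Laguerre
semi-groups, and of the log-Hessian formula itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two goals. The first is a short proof, under weaker
assumptions, of the regularization effect in $\L^1$ obtained by Gozlan, Li,
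Madiman, Roberto and Samson \cite{GLMRS} for diffusions in dimension 1. The
second is to shorten the proofs of the other principal results of that paper:
the same effect for the $M/M/\infty$ queue and for the Laguerre semi-groups,
and the log-Hessian formula in $\R^n$.

\medskip

We begin with the problem and its history. Let $(P_s)_{s\geq0}$ be a Markov
semi-group, reversible for a probability measure $\mu$. If $f\geq0$ and
$\int f\,d\mu=1$, then $\mu(\{P_sf\geq t\})\leq 1/t$ by Markov's inequality.
Talagrand \cite{Tal89} conjectured that on the discrete hypercube one has in
fact
\begin{equation}\label{eq:tal}
\mu(\{P_sf\geq t\})\leq \frac{D_s}{t\sqrt{\log t}},\qquad t>1,\ s>0,
\end{equation}
with $D_s$ independent of $f$ and of the dimension. The Ornstein-Uhlenbeck
analogue was studied in fixed dimension by Ball, Barthe, Bednorz, Oleszkiewicz
and Wolff \cite{BBBOW13}, and settled by Eldan and Lee \cite{EL18} and Lehec
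\cite{Leh16}. The original conjecture was recently proved by Lu, Guo and Fang
\cite{LGF26}, building on work of Chen \cite{Che25}. Shaposhnikov \cite{Sha26}
then gave martingale proofs in the Gaussian and Boolean cases, and Marsh
\cite{Mar26} treated products of finite chains. Baraniewicz and Kaleta
\cite{BK26} deduced bounds of a similar kind for non-local operators from heat
kernel estimates. For the general classes considered below, we know of no
proofs other than those of \cite{GLMRS}.

For the operator $f''-h'f'$, the proof of \eqref{eq:tal} in \cite{GLMRS}
adapts the two steps of Eldan, Lee and Lehec:
\begin{itemize}
\item[(1)] $P_sf$ is log-semi-convex. This is deduced from a formula for
$\Hess\log P_sf$, obtained with an $h$-transform, the Feynman-Kac formula and
Ornstein-Uhlenbeck bridges.
\item[(2)] Log-semi-convex functions satisfy a deviation bound. This rests on
Legendre duality and a tail estimate.
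\end{itemize}
For the queue and the Laguerre semi-groups, \cite{GLMRS} uses instead the
``strategy of the uniform bound'', which for the Ornstein-Uhlenbeck semi-group
goes back to \cite{BBBOW13}: one bounds $P_sf(x)$ independently of $f$. It is
remarked in \cite{GLMRS} that this strategy does not seem to apply to their
diffusions, whose kernels are not explicit.

\medskip

Our main point is that it does apply, and that no formula for the kernel is
required. Suppose that $d\mu=m\,dx$, where $dx$ is the Lebesgue or the counting
measure, and let $X$ be the Markov process. Suppose that for some function
$\kappa$, the law of $X_s$ has a density at most $\kappa$, whatever the
starting point. For $f$ as above and any measurable set $A$, reversibility
gives
\[
\int_A m\,P_sf\,dx=\int f\,P_s\mathbf{1}_A\,d\mu\leq\int_A\kappa\,dx .
\]
Therefore
\begin{equation}\label{eq:key}
m\,P_sf\leq\kappa\qquad\text{almost everywhere.}
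\end{equation}
So the set $\{P_sf\geq t\}$ lies in the tails of $\mu$, and its measure is
controlled by the value of $m$ where it begins. The following table shows, up
to constants, what this gives in each setting.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Semi-group & $0<c\leq h''\leq C$ & $M/M/\infty$ & Laguerre\\
\hline
$\kappa(x)$, for $x$ large & $1$ & $1/\sqrt x$ & $1/\sqrt x$\\
\hline
Mass beyond $x$ & $m(x)/|h'(x)|$ & $m(x)$ & $m(x)$\\
\hline
On $\{P_sf\geq t\}$ & $|h'(x)|\gtrsim\sqrt{\log t}$
 & $x\gtrsim\frac{\log t}{\log\log t}$ & $x\gtrsim\log t$\\
\hline
Resulting bound & $\frac1{t\sqrt{\log t}}$
 & $\frac{\sqrt{\log\log t}}{t\sqrt{\log t}}$ & $\frac1{t\sqrt{\log t}}$\\
\hline
\end{tabular}
\end{center}
\medskip

The paper is organized as follows.

In Section~\ref{sec:diff} we prove \eqref{eq:tal} for diffusions on the line,
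without steps (1) and (2). The proof also covers $h(x)=x^2/2+\cos x$, a case
left open in \cite[Example 2.7]{GLMRS}. We then derive the log-Hessian formula,
which is of interest in itself, from one translation of the Brownian path.

In Sections~\ref{sec:mmi} and~\ref{sec:lag} we turn to the queue and to the
Laguerre semi-groups. There the strategy is that of \cite{GLMRS}, and only the
estimates are simplified: we need neither Stirling's formula, nor Bessel
asymptotics, nor the inversion of a rate function. As in \cite{GLMRS}, all the
regularization results are one-dimensional.

\section{Diffusion semi-groups}\label{sec:diff}

In this section we state and prove the main theorem. The log-Hessian formula
plays no role in it and is postponed to Section~\ref{ss:hess}.

Let $h\colon\R\to\R$ be of class $\mathcal C^2$, with $h''$ bounded, and such
that $\mu_h(dx):=e^{-h(x)}dx$ is a probability measure. Given a standard
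Brownian motion $B$, let $X^y$ solve
\[
X^y_r=y-\int_0^r h'(X^y_u)\,du+\sqrt2\,B_r .
\]
The semi-group $P_sf(y):=\E f(X_s^y)$ has generator $f''-h'f'$ and is
reversible for $\mu_h$ (see \textit{e.g.}\ \cite{BGL14}).

\begin{thm}\label{thm:diff}
Assume that $0<c\leq h''\leq C$. Then, for all $s>0$ and all $f\geq0$ with
$\int f\,d\mu_h=1$,
\[
\mu_h(\{P_sf\geq t\})\leq\frac{\Lambda}{t\sqrt{\log t}}\qquad\forall t>1,
\qquad\text{where}\quad
\Lambda:=\sqrt{\frac{C}{c\,(1-e^{-2Cs})}} .
\]
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.6]{GLMRS}. There $h$ is also assumed to be
symmetric and $\mathcal C^4$ with derivatives of polynomial growth, the
function $V=\frac12(1-h'')-\frac14(x^2-h'^2)$ must be bounded below, and $V''$
must be bounded above. As $s\to0$, the constant obtained there is of order
$1/s$, while $\Lambda$ is of order $1/\sqrt s$.
\end{rem}

\subsection{Regularization effect in $\L^1$, in dimension 1}

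The theorem rests on one lemma, which we prove just after it.

\begin{lem}\label{lem:density}
Assume that $|h''|\leq C$ with $C>0$, fix $s>0$ and set
$\sigma^2:=(1-e^{-2Cs})/C$. Then, for every $y\in\R$, the law of $X_s^y$ has a
density bounded by $K:=1/(\sigma\sqrt{2\pi})$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
If $t<\Lambda^2$, then $\sqrt{\log t}\leq\Lambda$ and Markov's inequality
suffices. Assume that $t\geq\Lambda^2$. By Lemma~\ref{lem:density} and
\eqref{eq:key}, $P_sf\leq Ke^{h}$ almost everywhere. It is thus enough to bound
the measure of
\[
E:=\{h\geq\log(t/K)\}.
\]
Let $h_0=h(x_0)$ be the minimum of $h$. Since $h''\geq c$, Taylor's formula at
$x_0$ and at $x$ gives
\begin{equation}\label{eq:convex}
\frac c2(x-x_0)^2\leq h(x)-h_0\leq\frac{h'(x)^2}{2c},\qquad x\in\R.
\end{equation}
The first inequality yields $1=\int e^{-h}dx\leq e^{-h_0}\sqrt{2\pi/c}$, so
that $Ke^{h_0}\leq1/(\sigma\sqrt c)=\Lambda$. On $E$ we therefore have
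$h-h_0\geq\log(t/\Lambda)\geq\frac12\log t$, and the second inequality gives
$|h'|\geq\sqrt{c\log t}$. The set $E$ consists of two half-lines, along each of
which $e^{-h}$ decreases from $K/t$ to $0$. Hence
\[
\mu_h(E)\leq\frac1{\sqrt{c\log t}}\int_E|h'|e^{-h}dx
=\frac{2K}{t\sqrt{c\log t}}
=\sqrt{\frac2\pi}\,\frac{\Lambda}{t\sqrt{\log t}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:density}]
We isolate one Gaussian coordinate $\xi$ of the noise, and show that $X^y_s$
increases with $\xi$ at rate at least $\sigma$. For $0\leq r\leq s$, put
\[
\psi(r):=\frac{\sqrt2}{\sigma}e^{-C(s-r)},\qquad
\xi:=\int_0^s\psi\,dB,\qquad
b_r:=B_r-\xi\int_0^r\psi(u)\,du .
\]
Since $\int_0^s\psi^2=1$, the variable $\xi$ is standard Gaussian and
$\E(\xi b_r)=0$ for all $r$. As $(\xi,b)$ is jointly Gaussian, $\xi$ is
independent of $b$.

Fix the path $b$. For $z\in\R$, let $x^z$ be the solution of
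\[
x^z(r)=y-\int_0^r h'(x^z(u))\,du+\sqrt2\,b_r+\sqrt2\,z\int_0^r\psi(u)\,du ,
\]
which exists and is unique because $h'$ is Lipschitz. Then $X_s^y=x^\xi(s)$.
For $z<z'$, the difference $D:=x^{z'}-x^z$ is of class $\mathcal C^1$, vanishes
at $0$, and satisfies
\[
D'=-aD+\sqrt2\,(z'-z)\psi,\qquad
a(r):=\int_0^1h''\big(x^z(r)+\theta D(r)\big)\,d\theta\leq C .
\]
Solving this linear equation and using $\sqrt2\,e^{-C(s-r)}=\sigma\psi(r)$, we
get
\[
D(s)=\sqrt2\,(z'-z)\int_0^se^{-\int_r^sa}\,\psi(r)\,dr
\geq\sigma(z'-z)\int_0^s\psi^2=\sigma(z'-z).
\]
So $z\mapsto x^z(s)$ has a $(1/\sigma)$-Lipschitz inverse, and the preimage of
a Borel set $A$ has Lebesgue measure at most $|A|/\sigma$. The density of $\xi$
is at most $1/\sqrt{2\pi}$, whence $\P(X_s^y\in A\mid b)\leq K|A|$. It remains
to average over $b$.
\end{proof}

\begin{rem}
The constant $K$ is attained for $h''\equiv C$. Conditioning on all the
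Gaussian coordinates but one is a classical device, known as the stratification
method \cite{DLS98}. Gaussian bounds for the densities of one-dimensional
equations are also available through Malliavin calculus \cite{NV09,NPT15}. What
is new here is the use of such a bound to prove \eqref{eq:tal}. Inserting
$|h'|$ in the tail integral is standard, and is also done in \cite{GLMRS}.
\end{rem}

\begin{ex}
Lemma~\ref{lem:density} uses no convexity. Suppose that $|h''|\leq C$ and
$|h-g|\leq\delta$, where $g$ is $\mathcal C^2$ and $g''\geq c>0$. Up to a null
set, $\{P_sf\geq t\}$ is contained in $E:=\{g\geq\log(t/K)-\delta\}$. For $t$
large, independently of $f$, we have $g-\min g\geq\frac12\log t$ on $E$. Hence
$|g'|\geq\sqrt{c\log t}$ on $E$, by \eqref{eq:convex} applied to $g$, and as
above
\[
\mu_h(E)\leq e^\delta\int_Ee^{-g}dx\leq\frac{2e^{2\delta}K}{t\sqrt{c\log t}} .
\]
Markov's inequality handles the remaining $t$, so \eqref{eq:tal} holds. This
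applies to $h(x)=\frac{x^2}2+\cos x$, suitably normalized.
\end{ex}

\subsection{Representation for the log-Hessian}\label{ss:hess}

We now work in $\R^n$. Let $h$ be of class $\mathcal C^4$, with polynomial
growth together with its derivatives up to order four. Let $(P_s)_{s\geq0}$ be
the semi-group of the diffusion with generator $\Delta-\nabla h\cdot\nabla$
(killed at its explosion time, if any). Set $\mu_h(dx):=e^{-h(x)}dx$ and
\[
W(x):=\frac{|x|^2}2-h(x),\qquad
V(x):=\frac12(n-\Delta h)-\frac14\big(|x|^2-|\nabla h|^2\big).
\]
Fix $s>0$ and $x\in\R^n$, and let $Y$ be the Ornstein-Uhlenbeck process
$dY_r=-Y_r\,dr+\sqrt2\,dB_r$ with $Y_0=x$. Put
\[
c_s:=\frac{e^{-s}}{\sqrt{1-e^{-2s}}},\qquad
\eta(r):=\frac{\sinh(s-r)}{\sinh s},\qquad
N:=\frac{Y_s-e^{-s}x}{2\sinh s}.
\]
The next statement is \cite[Theorem 2.2]{GLMRS}.

\begin{thm}\label{thm:hess}
Assume that $V$ is bounded below, and let $f\in\L^2(\mu_h)\setminus\{0\}$ be
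non-negative. Set $F:=e^{W/2}f$, and let $\Q$ be the probability measure whose
density with respect to $\P$ is proportional to
$F(Y_s)e^{-\int_0^sV(Y_r)dr}$. Then, with
$A:=N-\int_0^s\eta(r)\nabla V(Y_r)\,dr$,
\[
\Hess\log P_sf(x)=-\frac12\big(\Id-\Hess h(x)\big)-c_s^2\,\Id+\Cov_\Q(A)
-\int_0^s\eta(r)^2\,\E_\Q\Hess V(Y_r)\,dr .
\]
\end{thm}

We keep the first step of \cite{GLMRS}, the reduction to a Feynman-Kac
integral. We then move the starting point by translating the path, in the
spirit of \cite{Bis84,ATW06}. This replaces both the bridges and the
term-by-term differentiation of \cite{GLMRS}.

\begin{proof}
Let $u(x):=\E\big[F(Y_s)e^{-\int_0^sV(Y_r)dr}\big]>0$. Since
$V=\frac12(\Delta W-x\cdot\nabla W)+\frac14|\nabla W|^2$, It\^o's formula shows
that $\exp\{\frac12W(Y_r)-\frac12W(x)-\int_0^rV(Y)\}$ is the stochastic
exponential of $\frac1{\sqrt2}\int_0^r\nabla W(Y)\cdot dB$. By Girsanov's
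theorem, up to the exit time from a ball, this density changes the drift $-Y$
into $-Y+\nabla W(Y)=-\nabla h(Y)$. Letting the ball grow, we obtain
$P_sf=e^{-W/2}u$ by monotone convergence. The factor $e^{-W/2}$ accounts for
the first term of the formula.

Let $v\in\R^n$. The process $\widetilde Y_r:=Y_r+\eta(r)v$ starts at $x+v$ and
satisfies $\widetilde Y_s=Y_s$. As $\eta'(r)+\eta(r)=-e^{r-s}/\sinh s$, it
solves
\[
d\widetilde Y_r=-\widetilde Y_r\,dr+\sqrt2\,\big(dB_r-\theta(r)\,dr\big),
\qquad \theta(r):=\frac{e^{r-s}}{\sqrt2\,\sinh s}\,v .
\]
From $Y_s-e^{-s}x=\sqrt2\int_0^se^{r-s}dB_r$ we get
$\int_0^s\theta\cdot dB=v\cdot N$, and $\int_0^s|\theta|^2=c_s^2|v|^2$. The
Cameron-Martin formula therefore gives
\[
u(x+v)=\E\big[F(Y_s)e^{\Phi(v)}\big],\qquad
\Phi(v):=v\cdot N-\frac{c_s^2|v|^2}2-\int_0^sV\big(Y_r+\eta(r)v\big)\,dr .
\]
We may differentiate twice under the expectation. Indeed, for $|v|\leq1$,
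$e^\Phi$ and its first two derivatives are bounded by $e^{|N|}$ times a
polynomial in $\sup_{r\leq s}|Y_r|$, and this bound is square integrable. So is
$F(Y_s)$, because $F$ is square integrable for the standard Gaussian measure,
with respect to which the law of $Y_s$ has a bounded density. Thus
\[
\Hess\log u(x)=\Cov_\Q\big(\nabla\Phi(0)\big)+\E_\Q\Hess\Phi(0).
\]
Finally, $\nabla\Phi(0)=A$ and
$\Hess\Phi(0)=-c_s^2\,\Id-\int_0^s\eta(r)^2\Hess V(Y_r)\,dr$.
\end{proof}

\section{The $M/M/\infty$ semi-group}\label{sec:mmi}

In this section we apply \eqref{eq:key} to the counting measure on
$\N=\{0,1,\dots\}$.

\subsection{Notation and setting}

Write $\pi_\theta(n):=e^{-\theta}\theta^n/n!$ for the Poisson distribution. The
$M/M/\infty$ queue $X$, with arrival rate $\lambda>0$ and service rate $\mu>0$,
jumps from $n$ to $n+1$ at rate $\lambda$ and to $n-1$ at rate $n\mu$. Fix
$s>0$ and put
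\[
\rho:=\lambda/\mu,\qquad p:=e^{-\mu s},\qquad q:=1-p .
\]
We use two classical facts (see \cite{Cha06}). The semi-group $(P_s)_{s\geq0}$
is reversible for $\pi_\rho$. Given $X_0=k$, the variable $X_s$ is the sum of a
binomial variable with parameters $(k,p)$ and an independent Poisson variable
with mean $\rho q$.

\subsection{The regularization effect}

The following is \cite[Theorem 3.11]{GLMRS}, where the proof is written for
$\rho=1$ and the order in $t$ is shown to be optimal.

\begin{thm}\label{thm:mmi}
There is a constant $c_\rho$, depending only on $\rho$, such that for all $s>0$
and all $f\geq0$ with $\int f\,d\pi_\rho=1$,
\[
\pi_\rho(\{P_sf\geq t\})\leq\frac{c_\rho}{\sqrt q}\,
\frac{\sqrt{\log\log t}}{t\sqrt{\log t}}\qquad\forall t\geq4 .
\]
\end{thm}

\begin{lem}\label{lem:mmi}
For all $k\geq0$ and $n\geq1$, we have
$\P(X_s=n\mid X_0=k)\leq\sqrt{2/(qn)}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:mmi}]
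By Markov's inequality, we may assume that $T:=\log t$ exceeds a constant
depending only on $\rho$. Let $n$ be the least integer with $P_sf(n)\geq t$ (if
there is none, we are done). Since $\pi_\rho(n)P_sf(n)\leq1$, we have
$t\leq e^\rho(n/\rho)^n$. This forces
\[
n\geq\frac T{2\log T},
\]
for otherwise $n/\rho\leq T$, and so $T\leq\rho+n\log T\leq\rho+T/2$, which
fails for $T$ large. In particular $n\geq2\rho$, so that
$\pi_\rho(j+1)\leq\pi_\rho(j)/2$ for $j\geq n$. By \eqref{eq:key} and
Lemma~\ref{lem:mmi},
\[
\pi_\rho(\{P_sf\geq t\})\leq2\pi_\rho(n)\leq\frac2t\,\pi_\rho(n)P_sf(n)
\leq\frac2t\sqrt{\frac2{qn}}\leq\frac4t\sqrt{\frac{\log T}{qT}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mmi}]
Given $X_0=k$, the mean $M=kp+\rho q$ and the variance $\sigma^2=kpq+\rho q$ of
$X_s$ satisfy $qM\leq\sigma^2\leq M$. If $M<n/2$, Chebyshev's inequality gives
$\P(X_s=n)\leq\min(1,2/n)\leq\sqrt{2/n}$.

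Suppose that $M\geq n/2$. Since $|q+pe^{i\theta}|^2=1-2pq(1-\cos\theta)$, we
have
\[
|\E e^{i\theta X_s}|\leq e^{-\sigma^2(1-\cos\theta)}
\leq e^{-2\sigma^2\theta^2/\pi^2},\qquad|\theta|\leq\pi .
\]
By Fourier inversion,
$\P(X_s=n)\leq\frac1{2\pi}\int_\R e^{-2\sigma^2\theta^2/\pi^2}d\theta
\leq1/\sigma\leq\sqrt{2/(qn)}$.
\end{proof}

\begin{rem}
The Fourier bound $\P(X_s=n)\leq1/\sigma$ is classical. The best constant in
it was found in \cite{BCV16}.
\end{rem}

\section{Laguerre's semi-groups}\label{sec:lag}

In this last section, the density bound comes from the fact that the transition
laws are mixtures of Gamma distributions.

\subsection{Notation and setting}

For $a>0$, let $\nu_a$ be the Gamma distribution on $(0,\infty)$, with density
$\varphi_a(x):=x^{a-1}e^{-x}/\Gamma(a)$. Fix $\alpha,s>0$, and put $p:=e^{-s}$
and $q:=1-p$. The Laguerre semi-group has generator $xf''+(\alpha-x)f'$. It is
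given by $P_sf(x)=\int G_s(x,y)f(y)\,d\nu_\alpha(y)$, where, by the Hille-Hardy
formula \cite[Theorem 5.1]{Sze75},
\[
G_s(x,y)=\frac{\Gamma(\alpha)}{q^{\alpha}}\,e^{-p(x+y)/q}
\sum_{j\geq0}\frac{(pxy/q^2)^j}{j!\,\Gamma(\alpha+j)} .
\]
Multiplying by $\varphi_\alpha(x)$ gives the familiar Poisson mixture
\begin{equation}\label{eq:mixture}
\varphi_\alpha(x)G_s(x,y)
=\sum_{j\geq0}\pi_{py/q}(j)\,\frac1q\,\varphi_{\alpha+j}\Big(\frac xq\Big).
\end{equation}

\subsection{The regularization effect}

The following is \cite[Theorem 4.3]{GLMRS}.

\begin{thm}\label{thm:lag}
There is a constant $D$, depending only on $s$ and $\alpha$, such that for all
$f\geq0$ with $\int f\,d\nu_\alpha=1$,
\[
\nu_\alpha(\{P_sf\geq t\})\leq\frac D{t\sqrt{\log t}}\qquad\forall t>1 .
\]
\end{thm}

\begin{lem}\label{lem:gamma}
For all $a>0$ and $u\geq1$, we have $\varphi_a(u)\leq2/\sqrt u$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:lag}]
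By \eqref{eq:mixture},
$\varphi_\alpha(x)P_sf(x)\leq q^{-1}\sup_j\varphi_{\alpha+j}(x/q)$.
Lemma~\ref{lem:gamma} then gives
\begin{equation}\label{eq:lag}
\varphi_\alpha(x)P_sf(x)\leq\frac2{\sqrt{qx}},\qquad x\geq q .
\end{equation}
For $x\leq q$, we have
$\varphi_{\alpha+j}(x/q)\leq\max(1,1/\alpha)\,q^{1-\alpha}\varphi_\alpha(x)$,
because $\Gamma(\alpha+j)\geq\min(1,\alpha)\Gamma(\alpha)$. Together, these
bounds show that $P_sf(x)\leq Ke^{2x}$ for all $x>0$, with $K=K(s,\alpha)$.

By Markov's inequality, we may assume that $t$ exceeds a constant depending
only on $s$ and $\alpha$. Any $x$ with $P_sf(x)\geq t$ then satisfies
$x\geq\frac13\log t\geq\max(1,2\alpha)$. Since
$(\log\varphi_\alpha)'\leq-\frac12$ on $[x,\infty)$, it follows from
\eqref{eq:lag} that
\[
\nu_\alpha([x,\infty))\leq2\varphi_\alpha(x)
\leq\frac2t\,\varphi_\alpha(x)P_sf(x)\leq\frac{4\sqrt3}{t\sqrt{q\log t}} .
\]
We conclude by letting $x$ decrease to the infimum of $\{P_sf\geq t\}$.
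\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gamma}]
Substitute $w=ue^v$ in $\int\varphi_a(w)\,dw=1$ and keep only
$|v|\leq1/\sqrt u$. There $u(e^v-1-v)\leq uv^2\leq1$, so
\[
1=u\varphi_a(u)\int_\R e^{(a-u)v-u(e^v-1-v)}\,dv
\geq\frac{u\varphi_a(u)}e\int_{-1/\sqrt u}^{1/\sqrt u}\cosh\big((a-u)v\big)\,dv
\geq\frac{2\sqrt u}e\,\varphi_a(u).\qedhere
\]
\end{proof}

\end{document}
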